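# The Hitchin–Kobayashi correspondence with arbitrary right-hand side

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hitchin–Kobayashi correspondence decides when the complex gauge orbit of a pair $(A,\varphi)$ contains a solution of $i\Lambda F_A+\mu(\varphi)=a$ for central $a$. We solve this problem for every smooth section $a$ of the adjoint bundle, and so determine the whole image of the moment map on the orbit. We also determine the closure of the image and the $L^p$ distance to it for $1\le p\le\infty$. The base is any compact Hermitian manifold, and the fibre is any Hamiltonian Kähler manifold on which the complexified group acts.

## 1. Introduction

García-Prada, Gothen and Mundet i Riera [GGM, §2.11] prove that a twisted pair on a compact Riemann surface solves the Hermite–Einstein equation with parameter $\alpha$ if and only if it is $\alpha$-polystable. The parameter is constant and central. The strongest related results I know are the following.

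* **Central right-hand side.** Building on [Ba, Mu, BGM], Lübke and Teleman [LT] prove the polystable correspondence on all compact Hermitian manifolds, for Kähler fibres with an energy complete action.
* **The infimum of the moment map.** On Riemann surfaces, Trautwein [Tr] proves the semistable correspondence and an $L^2$ moment-weight equality. He assumes that the fibre is analytic, holomorphically aspherical and convex at infinity, that its moment map is proper, and that the pair satisfies a boundedness hypothesis (H).
* **Eigenvalues of $i\Lambda F$ on vector bundles.** Semistable bundles have approximate Hermite–Einstein metrics [Ja, NZ]. In general the eigenvalues can be made to approach the Harder–Narasimhan slopes in $L^p$ for $p<\infty$, and the optimal pointwise bounds on the extreme eigenvalues are known [LZZ, CLZZ, WYY2]. Zhang and Zhang [ZZ] decide exactly when $i\Lambda F\le c$ is possible.
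* **A different prescription problem.** The papers [WYY1, FWYY, WYY2] prescribe the Hermitian form $h((i\Lambda F_h-c)\,\cdot,\cdot)$ when it is positive definite. This does not prescribe the eigenvalues of $i\Lambda F_h$, since $h$ is unknown.

**What is new.** Theorem 1 gives a necessary and sufficient condition for exact solvability with an *arbitrary* right-hand side, which need not be central, constant or positive. The existence theorems of [GGM] and [LT] are the central case. To my knowledge, the non-central result is new even for vector bundles on curves. The theorem also gives the semistable correspondence and the moment-weight equality for all pairs, in all dimensions and all $L^p$ norms. It needs neither energy completeness nor the hypotheses of [Tr]. For non-central $a$ the equation is underdetermined, and no uniqueness is claimed.

**Method.** We first solve a relaxed equation, whose right-hand side lies pointwise in the convex hull of the adjoint orbit of $a$. This adapts the method of Uhlenbeck–Yau [UY] and Simpson [Si], as developed in [LT, NZ]. We then pass from the convex hull to the orbit by rapidly oscillating gauge transformations. This second step is inspired by convex integration, and by Kazdan and Warner's use of diffeomorphisms to prescribe scalar curvature [KW].

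## 2. Statement

### The data

Let $X$ be a compact connected Hermitian manifold of complex dimension $n\ge1$. Put $D=i\Lambda\bar\partial\partial$ on functions. By Gauduchon's theorem [Ga], there is a smooth positive probability measure $\nu$ with $\int Df\,d\nu=0$ for all $f$. All integrals over $X$ use $\nu$, and degrees are normalised by $\deg V=\int\operatorname{tr}i\Lambda F$. We fix:

* A compact group $\hat K\subset U(r)$, possibly disconnected, and a closed connected normal subgroup $K$. Their complexifications are $\hat G$ and $G$, and $\mathfrak m=i\mathfrak k$.
* An invariant inner product on $i\hat{\mathfrak k}$, extended to a Hermitian product on $\hat{\mathfrak g}$. The orthogonal projection to $\mathfrak m$ is $\operatorname{pr}$.
* A Kähler manifold $Y$ with a holomorphic $\hat G$-action for which $\hat K$ acts isometrically, and a $\hat K$-equivariant moment map $\mu:Y\to\mathfrak m$. Our convention is $\operatorname{grad}\langle\mu,s\rangle=s^\#$ for $s\in\mathfrak m$, where $s^\#(y)=\frac{d}{dt}\big|_0e^{ts}y$.
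* A principal $\hat K$-bundle $P\to X$, a connection $A$ with $F_A^{0,2}=0$, and a holomorphic section $\varphi$ of $Y_P$.

A subscript $P$ denotes an associated bundle, and $V=(\mathbb C^r)_P$. Replacing $\hat K$ by an open subgroup, we assume that $P$ is connected.

The smooth gauge groups are $\mathcal K=\Gamma(K_P)$ and $\mathcal G=\Gamma(G_P)$. They act on connections by $\bar\partial_{gA}=g\bar\partial_Ag^{-1}$. Put
$$m(g)=\operatorname{pr}(i\Lambda F_{gA})+\mu(g\varphi),\qquad \mathcal I=m(\mathcal G)\subset\Gamma(\mathfrak m_P).$$
The set $\mathcal I$ is $\mathcal K$-invariant, because $m(ug)=\operatorname{Ad}_um(g)$ for $u\in\mathcal K$.

The setting of [GGM] is $n=1$, $K=H$, $\hat K=H\times U(1)$, with $Y$ a unitary representation and $\langle\mu(y),s\rangle=\frac12\langle sy,y\rangle$. Their equation, multiplied by $i$, is $m(g)=\alpha$.

### Stability

For $\xi\in\mathfrak m$, let $\mathfrak u_\xi\subset\mathfrak g$ be the sum of the negative eigenspaces of $\operatorname{ad}\xi$. A **test** is a bounded $W^{1,2}$ section $\xi$ of $\mathfrak m_P$ such that $\bar\partial_A\xi$ takes values in $\mathfrak u_\xi$ almost everywhere. Tests are the usual meromorphic parabolic reductions with an antidominant character (see §3).

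Write $(\cdot)_\kappa$ for the component in the $\kappa$-eigenspace of $\operatorname{ad}\xi$. For a smooth section $a$ of $\mathfrak m_P$, define
$$\deg\xi=\int\Big(\langle i\Lambda F_A,\xi\rangle+\sum_{\kappa<0}\frac{|(\bar\partial_A\xi)_\kappa|^2}{|\kappa|}\Big),$$
$$w(\xi)=\deg\xi+\int\lim_{t\to\infty}\langle\mu(e^{t\xi}\varphi),\xi\rangle\in\mathbb R\cup\{+\infty\},\qquad \ell_a(\xi)=\int\min_{k\in K}\langle\operatorname{Ad}_ka,\xi\rangle .$$

A test is **split** if there is a holomorphic section $\eta$ of $\mathfrak g_P$ with $\eta-\xi\in\mathfrak u_\xi$ almost everywhere and $\eta^\#(\varphi)=0$. This says that the reduction comes from a holomorphic Levi reduction compatible with $\varphi$. Let $\mathcal Z$ be the finite-dimensional space of parallel central sections $z$ of $\mathfrak m_P$ with $z^\#(\varphi)=0$.

Call a test **tight** if $w(\xi)=\ell_a(\xi)$. The pair is

* **$a$-semistable** if $w(\xi)\ge\ell_a(\xi)$ for all tests;
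* **$a$-polystable** if it is $a$-semistable and every tight test is split;
* **$a$-stable** if it is $a$-semistable and every tight test lies in $\mathcal Z$.

For central $a=\alpha$ in the setting of [GGM], the first two notions are theirs.

Finally, $a$ is **aligned** with $\xi$ if $\langle a,\xi\rangle=\min_k\langle\operatorname{Ad}_ka,\xi\rangle$ pointwise. This is automatic if $a$ or $\xi$ is central.

### The average spectrum

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak m$ and a closed Weyl chamber $\mathfrak a_+\cong\mathfrak m/K$. The group $\hat K$ acts on $\mathfrak a_+$ through a finite group $\Gamma$ of linear isometries, which is trivial if $\hat K$ is connected. Let $\mathfrak c=\mathfrak a_+^\Gamma$.

For $x\in\mathfrak m$, let $\sigma(x)\in\mathfrak c$ be the $\Gamma$-average of the point of $\mathfrak a_+$ conjugate to $x$. The map $\sigma$ is $\hat K$-invariant and 1-Lipschitz, and
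$$\langle\sigma(x),\theta\rangle=\max_{k\in K}\langle\operatorname{Ad}_kx,\theta\rangle\qquad(\theta\in\mathfrak c).\tag{1}$$
Put $\lambda(a)=\int\sigma(a)$. By Lemma 4 below, for each test $-\xi$ takes values in the $K$-orbit of a single $\theta(\xi)\in\mathfrak c$. Hence $|\xi|$ is constant and
$$\ell_a(\xi)=-\langle\lambda(a),\theta(\xi)\rangle .$$
So the three stability notions depend only on $\lambda(a)$. Semistability means that $\lambda(a)$ lies in the closed convex set
$$\Delta=\{\lambda\in\mathfrak c:\ w(\xi)+\langle\lambda,\theta(\xi)\rangle\ge0\text{ for all tests }\xi\}.$$

**Theorem 1.** *Let $a$ be any smooth section of $\mathfrak m_P$.*

**(A)** *The equation $m(g)=a$ has a solution $g\in\mathcal G$ if and only if the pair is $a$-polystable and, for each tight test, some $\mathcal K$-conjugate of $a$ is aligned with it. In particular, it has a solution if the pair is $a$-stable.*

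**(B)** *The following are equivalent: the pair is $a$-semistable; $a$ lies in the $C^\infty$ closure of $\mathcal I$; $a$ lies in the $L^1$ closure of $\mathcal I$.*

**(C)** *For every $p\in[1,\infty]$,*
$$\inf_{g\in\mathcal G}\|m(g)-a\|_{L^p}=\operatorname{dist}(\lambda(a),\Delta)=\max_{\xi\text{ a test},\ |\xi|\le1}\big(\ell_a(\xi)-w(\xi)\big).$$

**(D)** *The set $\Delta$ is the closure of $\lambda(\mathcal I)$. It is a polyhedron if $Y$ is a unitary representation with its standard moment map. For every $\hat K$-invariant convex function $f:\mathfrak m\to\mathbb R$,*
$$\inf_g\sup_Xf(m(g))=\inf_g\int f(m(g))=\inf_\Delta f.$$

The last formula extends the description of convex curvature functionals by Atiyah and Bott [AB]. On curves, the theorem of [GGM] extends to all parameters as follows.

**Corollary 2.** *Let $n=1$, let $\hat K$ be connected, and let $\alpha\in\mathfrak m$ be arbitrary. Some $m(g)$ lies in the adjoint orbit of $\alpha$ at every point of $X$ if and only if the pair is polystable for the parameter $\lambda=\sigma(\alpha)$.*

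**Corollary 3.** *Let $V$ be a Hermitian holomorphic vector bundle on $X$, with Harder–Narasimhan slopes $\tau_1\ge\dots\ge\tau_r$ counted with multiplicity. Let $a$ be a smooth Hermitian endomorphism with eigenvalues $a_1\ge\dots\ge a_r$ and $\int\operatorname{tr}a=\deg V$. Then $a$ is a $C^\infty$ limit of endomorphisms $i\Lambda F_{gA}$ if and only if*
$$\int(a_1+\dots+a_k)\ge\tau_1+\dots+\tau_k\qquad(1\le k<r).$$
*If all these inequalities are strict, then $a=i\Lambda F_{gA}$ for some $g$. In that case $V$ has a Hermitian metric whose mean curvature has exactly the eigenvalue functions $a_1,\dots,a_r$.*

The alignment condition in (A) cannot be dropped. On a curve, take $V=L_1\oplus L_2$ with $\deg L_1>\deg L_2$, and let $a$ have constant eigenvalues $\deg L_1,\deg L_2$. Then $V$ is $a$-polystable. By (A), $a\in\mathcal I$ exactly when the top eigenbundle of $a$ is topologically isomorphic to $L_1$.

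## 3. Tests and necessity

We use two standard facts.

* A $W^{1,2}$ orthogonal projection $\pi$ of $V$ satisfies $(1-\pi)\bar\partial_A\pi=0$ exactly when it is the projection onto a saturated coherent subsheaf $S$. Every such subsheaf arises in this way ([UY]; see also the appendix of [LT]).
* In that case $\deg S=\int(\operatorname{tr}(\pi\, i\Lambda F_A)-|\bar\partial_A\pi|^2)$ (see [Br]).

**Lemma 4.**

(a) *For each test, $-\xi$ takes values almost everywhere in the $K$-orbit of one element $\theta(\xi)\in\mathfrak c$.*

(b) *Each $g\in\mathcal G$ gives a bijection $\xi\mapsto g\cdot\xi$ from tests of $(A,\varphi)$ to tests of $(gA,g\varphi)$. It preserves $\theta$, $w$ and splitness, and fixes central tests. If $\xi$ is smooth, then $g\cdot\xi$ is $\mathcal K$-conjugate to $\xi$.*

(c) *A split test $\xi$ is smooth, and there is $g\in\mathcal G$ with $g\cdot\xi=\xi$, $d_{gA}\xi=0$ and $\xi^\#(g\varphi)=0$.*

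*Proof.* (a) Let $f$ be a real $K$-invariant polynomial on $\mathfrak m$. Then $f(\xi)$ is a real function on the connected finite cover $P/\hat K^0$ of $X$. Since $\mathfrak u_\xi\subset[\mathfrak g,\xi]$, we have $\bar\partial f(\xi)=0$, so $f(\xi)$ is constant. Invariant polynomials separate $K$-orbits. The resulting orbit is $\hat K$-invariant by equivariance.

(b) Let $c_1<\dots<c_l$ be the eigenvalues of $\xi$ on $V$, and let $\pi_i$ project onto the first $i$ eigenspaces. The test condition is equivalent to $(1-\pi_i)\bar\partial_A\pi_i=0$ for all $i$. So $\xi$ defines a filtration of $V$ by saturated subsheaves $S_i$.

Let $g\cdot\xi$ be the Hermitian endomorphism with the same eigenvalues and with filtration $gS_i$. Pointwise, write $g=kq$, where $k\in K$ and $q$ lies in the parabolic subgroup of $G$ on which $e^{t\xi}qe^{-t\xi}$ stays bounded as $t\to+\infty$. Then $g\cdot\xi=\operatorname{Ad}_k\xi\in\mathfrak m$, so $g\cdot\xi$ is a test with the same $\theta$. If $\eta$ splits $\xi$, then $\operatorname{Ad}_g\eta$ splits $g\cdot\xi$.

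*Invariance of the degree.* For the trace form, the Chern–Weil formula above gives
$$\deg\xi=c_l\deg V-\sum_{i<l}(c_{i+1}-c_i)\deg S_i,\tag{2}$$
which is invariant. For a general inner product, decompose $\mathfrak k$ into its centre and its minimal $\hat K$-invariant semisimple ideals. The components of a test are tests, $\deg$ is additive, and $g$ acts componentwise. On each of the semisimple ideals the inner product is a multiple of the trace form, so (2) applies. The central component $z$ is parallel, and
$$\tfrac{d}{dt}\langle i\Lambda F_{e^{ts}A},z\rangle=2D\langle s,z\rangle$$
has integral zero. Since $\mathcal G=\mathcal K\exp\Gamma(\mathfrak m_P)$, the degree is invariant.

*Invariance of the other term of $w$.* We must show that $\lim_t\langle\mu(e^{t\xi}y),\xi\rangle$ is unchanged when $y$ is replaced by $qy$. The Kempf–Ness function $\Psi$ on the symmetric space $K\backslash G$ satisfies
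$$\tfrac{d}{dt}\Psi(Ke^{ts}g)=\langle\mu(e^{ts}gy),s\rangle$$
and is geodesically convex [Mu, §3]. The two limits are its asymptotic slopes along $\gamma_1(t)=Ke^{t\xi}$ and $\gamma_2(t)=Ke^{t\xi}q$. These rays stay a bounded distance apart.

We use a standard argument on recession functions (cf. [Hi]). By nonpositive curvature, the segments from $\gamma_2(0)$ to $\gamma_1(T)$ converge locally uniformly to $\gamma_2$ as $T\to\infty$. Convexity on these segments and continuity give
$$\Psi(\gamma_2(t))\le\Psi(\gamma_2(0))+t\operatorname{slope}(\gamma_1).$$
By symmetry the two slopes are equal.

*Conjugacy.* If $\xi$ is smooth, then $\xi_t=e^{ts}\cdot\xi$ is a smooth path of sections with values in one orbit. Thus $\dot\xi_t=[v_t,\xi_t]$ for smooth $v_t\in\Gamma(\mathfrak k_P)$. Solving $\dot u_t=v_tu_t$ with $u_0=1$ gives $\xi_t=\operatorname{Ad}_{u_t}\xi$.

(c) The section $\eta$ is diagonalisable with eigenvalues $c_i$ almost everywhere, hence everywhere. It has the same filtration as $\xi$, so $\xi$ is smooth. The group $\exp\mathfrak u_\xi$ acts simply transitively on $\xi+\mathfrak u_\xi$. So pointwise there is a unique $g\in\exp\mathfrak u_\xi$ with $\operatorname{Ad}_g\eta=\xi$. It is smooth, because $g=\sum_ie_i(\xi)e_i(\eta)$, where the $e_i$ are the eigenprojections. Now $\xi$ is Hermitian and $\bar\partial_{gA}$-holomorphic, hence parallel, and $\xi^\#(g\varphi)=0$. ∎

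**Necessity in (A).** By Lemma 4(b) we may assume $a=m(1)$. For every test,
$$w(\xi)-\ell_a(\xi)=\int\Big(\langle a,\xi\rangle-\min_k\langle\operatorname{Ad}_ka,\xi\rangle\Big)+\int\sum_{\kappa<0}\frac{|(\bar\partial_A\xi)_\kappa|^2}{|\kappa|}+\int\!\!\int_0^\infty|\xi^\#(e^{t\xi}\varphi)|^2dt .$$
All three terms are nonnegative. If they vanish, then $\xi$ is parallel, $\xi^\#(\varphi)=0$, and $a$ is aligned with $\xi$. ∎

In particular, $\lambda(\mathcal I)\subset\Delta$.

For $z\in\mathcal Z$, Lemma 4(b) gives $w(\pm z)=\pm\int\langle m(g),z\rangle$. Therefore $a$-semistability implies
$$\int\langle m(g)-a,z\rangle=0\qquad(g\in\mathcal G,\ z\in\mathcal Z).\tag{3}$$

## 4. The relaxed equation

Fix an exponent $p$ with $2n<p<\infty$ in §§4–5.

### Identities and a gradient estimate

For $s\in\Gamma(\mathfrak m_P)$, put $M(s)=i\Lambda(F_{e^sA}-F_A)$, a section of $\mathfrak m_P$. Its linearisation at $0$ is $\square=i\Lambda(\bar\partial_A\partial_A-\partial_A\bar\partial_A)$. From $e^sA-A=e^{-s}\partial_Ae^s+e^s\bar\partial_Ae^{-s}$ we obtain
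$$M(s)=T(s)\,\square s+Q(s,\nabla s),\qquad T(s)=\frac{\sinh(\operatorname{ad}s)}{\operatorname{ad}s}.\tag{4}$$
Here $Q$ is a smooth bundle map whose value and first derivative vanish at $(0,0)$. The endomorphism $T(s)=1+O(|s|^2)$ of $\mathfrak m_P$ is invertible.

Let $\psi_t(\kappa)=(e^{2t\kappa}-1)/\kappa$, with $\psi_t(0)=2t$. Then
$$\langle M(s),s\rangle=D|s|^2+\langle\psi_1(\operatorname{ad}s)\bar\partial_As,\bar\partial_As\rangle.\tag{5}$$
To see this, put $\gamma=e^{-2s}\partial_Ae^{2s}=\psi_1(-\operatorname{ad}s)\partial_As$, so that $F_{e^sA}=\operatorname{Ad}_{e^s}(F_A+\bar\partial_A\gamma)$. For the complex bilinear extension $(\cdot,\cdot)$ of the inner product, $(\gamma,s)=\partial|s|^2$. Applying $i\Lambda\bar\partial$ gives (5).

The quadratic part of (5) is
$$\langle\square s,s\rangle=D|s|^2+2|\bar\partial_As|^2.\tag{6}$$
The operator $\square:W^{2,p}\to L^p$ is elliptic with scalar symbol, so it has index zero. By (6), $\square+\varepsilon$ is invertible for every $\varepsilon>0$.

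The next lemma is a form of a well-known estimate of Donaldson (cf. [Si, Lemma 6.4]).

**Lemma 5.** *Uniform bounds on $|s|$ and $|M(s)|$ give a bound on $\|s\|_{W^{2,p}}$.*

*Proof.* By (4) it suffices to bound $\nabla s$. In a holomorphic frame of $V$, let $H$ be the matrix of the metric $|e^s\cdot|^2$. Then $H$, $H^{-1}$ and $\Lambda\bar\partial(H^{-1}\partial H)$ are bounded.

Suppose $\max|\nabla s_j|\to\infty$, and dilate coordinates by this factor about a maximum point. By interior $L^p$ estimates, a subsequence of the rescaled matrices converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. The limit is a nonconstant positive matrix function $H$ on $\mathbb C^n$, with $H$ and $H^{-1}$ bounded. It satisfies
$$\sum_kH_{k\bar k}=\sum_kH_{\bar k}H^{-1}H_k\ge0,\qquad \sum_k(H^{-1})_{k\bar k}=\sum_kH^{-1}H_kH^{-1}H_{\bar k}H^{-1}\ge0 .$$

So the averages of $H$ over balls of growing radius increase to a matrix $H_\infty$. By boundedness, $H_\infty$ does not depend on the centre, and hence $H\le H_\infty$ everywhere. Taking traces shows that the averages of $|H-H_\infty|$ tend to zero. Thus the averages of $H^{-1}$ tend to $H_\infty^{-1}$, and subharmonicity gives $H^{-1}\le H_\infty^{-1}$. Therefore $H\equiv H_\infty$, a contradiction. ∎

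### The equation

Using the Haar probability measure on the fibres of $K_P$, define
$$q_s(k)=\frac{e^{-\langle\operatorname{Ad}_ka,s\rangle}}{\int_Ke^{-\langle\operatorname{Ad}_{k'}a,s\rangle}dk'},\qquad b(s)=\int_K(\operatorname{Ad}_ka)\,q_s(k)\,dk .$$
Then $b$ is a smooth bundle map, and $b(s)$ lies in the convex hull of the orbit of $a$. The function $t\mapsto\langle b(t\xi),\xi\rangle$ is nonincreasing, since its derivative is minus a variance. Its limit as $t\to\infty$ is $\min_k\langle\operatorname{Ad}_ka,\xi\rangle$.

**Proposition 6.** *For each $\varepsilon\in(0,1]$ there is a smooth solution $s_\varepsilon$ of*
$$m(e^s)=b(s)-\varepsilon s.\tag{7}$$
*With $N_\varepsilon=\|s_\varepsilon\|_{L^2}$ and $C$ independent of $\varepsilon$, we have $\varepsilon\sup|s_\varepsilon|\le C$ and $\sup|s_\varepsilon|\le C(1+N_\varepsilon)$.*

*Proof.* For $\tau\in[0,1]$, consider
$$M(s)+\tau\big(\operatorname{pr}(i\Lambda F_A)+\mu(e^s\varphi)-b(s)\big)+\varepsilon s=0.$$
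Pair this with $s$. By (5), together with $\langle\mu(e^s\varphi),s\rangle\ge\langle\mu(\varphi),s\rangle$ and $|b(s)|\le|a|$, we get
$$D|s|^2+\varepsilon|s|^2\le\tau C|s|.$$
The maximum principle gives $\varepsilon|s|\le\tau C$. Also $D(1+|s|^2)\le C(1+|s|^2)$, so the local maximum principle [GT, Theorem 9.20] gives the second bound.

For fixed $\varepsilon$, Lemma 5 now bounds all solutions in $C^1$, uniformly in $\tau$. After multiplication by $T(s)^{-1}$, the equation has the form $\square s+B_\tau(s,\nabla s)=0$ with $B_\tau$ smooth. Equivalently,
$$s+(\square+1)^{-1}\big(B_\tau(s,\nabla s)-s\big)=0.$$
The left side is a compact perturbation of the identity on $C^1$, and its zeros are smooth by elliptic regularity. At $\tau=0$ the only zero is $s=0$, where the derivative $(\square+1)^{-1}(\square+\varepsilon)$ is invertible. So the Leray–Schauder degree on a large ball is $\pm1$, and there is a solution at $\tau=1$. ∎

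**Proposition 7.** *Suppose $\varepsilon_j\to0$ and $N_{\varepsilon_j}\to\infty$. Then a subsequence of $\xi_j=s_{\varepsilon_j}/N_{\varepsilon_j}$ converges in $L^2$ to a test $\xi$ with $|\xi|=1$ and*
$$\ell_a(\xi)-w(\xi)\ge\limsup_j\varepsilon_jN_{\varepsilon_j}.$$

*Proof.* Pass to a subsequence on which $\varepsilon_jN_{\varepsilon_j}$ tends to its upper limit $d$. For bounded $W^{1,2}$ sections and $t\ge0$, set
$$J_t(\xi)=\int\Big(\langle i\Lambda F_A+\mu(e^{t\xi}\varphi)-b(t\xi),\xi\rangle+\langle\psi_t(\operatorname{ad}\xi)\bar\partial_A\xi,\bar\partial_A\xi\rangle\Big).$$
The integrand is nondecreasing in $t$. By (5) and (7),
$$J_t(\xi_j)\le J_{N_{\varepsilon_j}}(\xi_j)=-\varepsilon_jN_{\varepsilon_j}\qquad(t\le N_{\varepsilon_j}).$$

The $\xi_j$ are uniformly bounded by Proposition 6. Taking $t=1$ bounds $\bar\partial_A\xi_j$ in $L^2$. Since $\xi_j$ is Hermitian, this bounds it in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere to a bounded $\xi$ with $\|\xi\|_{L^2}=1$.

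For fixed $t$, the forms $\psi_t(\operatorname{ad}\xi_j)^{1/2}\bar\partial_A\xi_j$ converge weakly in $L^2$ to $\psi_t(\operatorname{ad}\xi)^{1/2}\bar\partial_A\xi$. The other terms converge by dominated convergence. Hence $J_t(\xi)\le-d$.

As $t\to\infty$, $\psi_t(\kappa)$ increases to $1/|\kappa|$ if $\kappa<0$, and to $+\infty$ otherwise. By monotone convergence, $\xi$ is a test and $w(\xi)-\ell_a(\xi)\le-d$. ∎

## 5. The stable case

Assume that the pair is $a$-stable. We prove that $a\in\mathcal I$.

**Step 1: solving the relaxed equation with $\varepsilon=0$.** For $z\in\mathcal Z$ we have $\langle b(s),z\rangle=\langle a,z\rangle$. So (3) and (7) give $s_\varepsilon\perp\mathcal Z$ in $L^2$. If $N_\varepsilon$ were unbounded as $\varepsilon\to0$, Proposition 7 would give a nonzero tight test orthogonal to $\mathcal Z$, contradicting stability.

By Proposition 6 and Lemma 5, a subsequence of $s_\varepsilon$ therefore converges in $C^1$, and weakly in $W^{2,p}$, to a smooth solution of $m(e^s)=b(s)$. Replace $(A,\varphi)$ by $(e^sA,e^s\varphi)$. This changes neither $\mathcal I$, nor $\mathcal Z$, nor stability. Now
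$$m(1)=b_0:=\int_K(\operatorname{Ad}_ka)\,q(k)\,dk,\tag{8}$$
where $q$ is a smooth positive function on $K_P$ with integral one on each fibre.

**Step 2: oscillating gauge transformations.** We construct $u_j\in\mathcal K$ such that
$$\int_Xf(u_j(x))\,d\nu\longrightarrow\int_X\int_Kf\,q\,dk\,d\nu\qquad\text{for all }f\in C^0(K_P).\tag{9}$$

Fix finitely many trivialisations of $P$ over closed coordinate balls whose interiors cover $X$. Given $j$, cover $X$ up to a null set by finitely many disjoint open sets $U_i$ of diameter less than $1/j$, each inside one of these balls. Partition $K$ into finitely many nonempty Borel sets $B_l$ of diameter less than $1/j$. Since $K$ is connected, we can choose $v_l\in\mathfrak k$ with $e^{v_l}\in B_l$.

Let $\nu_{il}$ be the mass of $U_i\times B_l$ for the measure $q\,dk\,d\nu$. Then $\sum_l\nu_{il}=\nu(U_i)$. Since $\nu$ is nonatomic and regular, there are disjoint compact sets $C_{il}\subset U_i$ with $\sum_{i,l}|\nu(C_{il})-\nu_{il}|<1/j$. Choose smooth cutoffs $\chi_{il}$ with disjoint supports in $U_i$ and equal to $1$ on $C_{il}$. Put
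$$u_j=\exp\Big(\sum_{i,l}\chi_{il}v_l\Big).$$
The two sides of (9) differ by at most $2\sup|f|/j$ plus the largest oscillation of $f$ on a set $U_i\times B_l$. This proves (9).

Put $a_j=\operatorname{Ad}_{u_j}a$ and $R_j=(\operatorname{ad}a_j)^2\in\Gamma(\operatorname{End}\mathfrak m_P)$. These are uniformly bounded. By (9), weakly in $L^p$,
$$a_j\rightharpoonup b_0,\qquad R_j\rightharpoonup R:=\int_K(\operatorname{ad}\operatorname{Ad}_ka)^2\,q(k)\,dk.\tag{10}$$

**Step 3: the corrected equation.** Let $\Pi$ be the $L^2$ projection onto $\mathcal Z$. For large $j$ we shall solve
$$m(e^s)+\Pi s=\operatorname{Ad}_{\exp[a_j,s]}a_j.\tag{11}$$
Since $[a_j,s]$ is a section of $\mathfrak k_P$, the right side is $\mathcal K$-conjugate to $a$. It equals $a_j-R_js+O(|s|^2)$. The rotation $\exp[a_j,s]$ is included to remove the kernel caused by non-central automorphisms of the pair.

Let $S$ be the linearisation of $s\mapsto\mu(e^s\varphi)$ at $0$, so that $\langle Ss,s\rangle=|s^\#(\varphi)|^2$. We claim that
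$$\mathcal L=\square+S+R+\Pi:W^{2,p}\to L^p$$
is invertible. It has index zero. If $\mathcal Ls=0$, then (6) gives
$$\int\Big(2|\bar\partial_As|^2+|s^\#(\varphi)|^2+\int_K|[\operatorname{Ad}_ka,s]|^2q\,dk\Big)+\|\Pi s\|_{L^2}^2=0.$$
Thus $s$ is a parallel test with $s^\#(\varphi)=0$, and it commutes with every $\operatorname{Ad}_ka$. The function $k\mapsto\langle\operatorname{Ad}_ka,s\rangle$ therefore has zero derivative, and so is constant on each fibre. By (8),
$$w(s)=\int\langle b_0,s\rangle=\ell_a(s).$$
Stability gives $s\in\mathcal Z$. Since $\Pi s=0$, we get $s=0$, which proves the claim.

**Step 4: a fixed point.** Multiply (11) by $T(s)^{-1}$ and use (4). The equation becomes
$$s=\mathcal L^{-1}\big(a_j-b_0+(R-R_j)s+E_j(s)\big).\tag{12}$$
Here $E_j:C^1\to C^0$ is continuous, and $\|E_j(s)\|_{C^0}\le C\|s\|_{C^1}^2$ for $\|s\|_{C^1}\le1$. The constant is independent of $j$, because **no derivative of $a_j$ occurs in (11)**.

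The operator $\mathcal L^{-1}:L^p\to C^1$ is compact. Hence (10) gives
$$\|\mathcal L^{-1}(a_j-b_0)\|_{C^1}\to0,\qquad \sup_{\|s\|_{C^1}\le1}\|\mathcal L^{-1}((R-R_j)s)\|_{C^1}\to0.$$
For the second limit, note that any sequence $s_j$ in the unit ball of $C^1$ has a uniformly convergent subsequence. Along it, $(R-R_j)s_j\rightharpoonup0$ in $L^p$.

On the ball $\|s\|_{C^1}\le r_0\le1$, the right side of (12) therefore has norm at most $o(1)+C'r_0^2$. Fix $r_0$ with $C'r_0\le\frac12$, and take $j$ large. Schauder's fixed point theorem gives a solution $s\in W^{2,p}$. It is smooth by elliptic regularity, since $a_j$ is smooth.

Pair (11) with $z\in\mathcal Z$ and integrate. By (3) we get $\Pi s=0$. With $u=\exp([a_j,s])\,u_j\in\mathcal K$, equation (11) now reads $m(u^{-1}e^s)=a$. ∎

## 6. The polystable case

The following proposition completes the proof of (A). Note that $0$ is always a tight test.

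**Proposition 8.** *Suppose the pair is $a$-polystable. Let $\zeta$ be a tight test whose centraliser in $\mathfrak g$ has the least possible dimension. If a $\mathcal K$-conjugate of $a$ is aligned with $\zeta$, then $a\in\mathcal I$.*

*Proof.* We use the following standard fact. Elements $x,y\in\mathfrak m$ satisfy $\langle x,y\rangle=\min_k\langle\operatorname{Ad}_kx,y\rangle$ exactly when $x$ and $-y$ lie in a common closed Weyl chamber. For $x,y$ in a given maximal abelian subspace, this means that $\beta(x)\beta(y)\le0$ for all roots $\beta$.

By Lemma 4(c) and the $\mathcal K$-invariance of $\mathcal I$, we may assume that $\zeta$ is parallel, that $\zeta^\#(\varphi)=0$, and that $a$ is aligned with $\zeta$. Then $(P,A)$ reduces to the centraliser $\hat K'$ of a value of $\zeta$. The subgroup $K'=K\cap\hat K'$ is connected, being the centraliser of a torus in $K$. Projecting $\mu$ to $\mathfrak m'=i\mathfrak k'$ gives new data as in §2, which we denote by primes.

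The section $a$ takes values in $\mathfrak m'$. For $g\in\mathcal G'$, the section $\zeta$ is $gA$-parallel and $\zeta^\#(g\varphi)=0$. So $m(g)$ commutes with $\zeta$, and $m'(g)=m(g)$. By §5, it suffices to prove that the primed pair is $a$-stable.

Let $\xi'$ be a primed test, and put $\xi=N\zeta+\xi'$. Choose $N$ so large that every nonzero eigenvalue of $N\operatorname{ad}\zeta$ exceeds $\|\operatorname{ad}\xi'\|$ in absolute value. Then $\mathfrak u_\xi=\mathfrak u_\zeta\oplus\mathfrak u'_{\xi'}$, so $\xi$ is a test. Its centraliser in $\mathfrak g$ is the centraliser of $\xi'$ in $\mathfrak g'$. We claim that
$$w(\xi)=Nw(\zeta)+w'(\xi'),\qquad \ell_a(\xi)=N\ell_a(\zeta)+\ell'_a(\xi').\tag{13}$$

For the first identity, $\bar\partial_A\xi=\bar\partial_A\xi'$ takes values in $\mathfrak g'$, where $\operatorname{ad}\xi=\operatorname{ad}\xi'$. Also, the path $e^{t\xi}\varphi=e^{t\xi'}\varphi$ stays in the zero set of $\zeta^\#$, so $\langle\mu,\zeta\rangle$ is constant along it.

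For the second identity, work at one point. Conjugate $a$ by $K'$ so that it minimises $\langle\cdot,\xi'\rangle$ on its $K'$-orbit. Then $a,\xi',\zeta$ lie in one maximal abelian subspace. If $\beta(\zeta)\ne0$, then $\beta(\xi)$ has the sign of $\beta(\zeta)$. Otherwise $\beta$ is a root of $\mathfrak g'$ and $\beta(\xi)=\beta(\xi')$. In both cases $\beta(a)\beta(\xi)\le0$. So this conjugate of $a$ realises all three minima at once, which proves (13).

Since $\zeta$ is tight, (13) shows that the primed pair is $a$-semistable. Suppose now that $\xi'$ is tight. Then $\xi$ is tight. By the choice of $\zeta$, the test $\xi'$ is central in $\mathfrak g'$. It is therefore parallel, and $\mathfrak u_\xi=\mathfrak u_\zeta$.

Because $\xi$ is split, at each point there is $v\in\exp\mathfrak u_\zeta$ with $\xi^\#(v\varphi)=0$. The zero set of $\xi^\#$ is closed and invariant under $e^{t\zeta}$. Moreover,
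$$e^{t\zeta}v\varphi=(e^{t\zeta}ve^{-t\zeta})\varphi\longrightarrow\varphi\qquad(t\to\infty).$$
Thus $\xi^\#(\varphi)=0$, and so $\xi'\in\mathcal Z'$. ∎

## 7. Proof of (B), (C) and (D)

Let $\delta=\sup_{|\xi|\le1}(\ell_a(\xi)-w(\xi))\ge0$, and put $m_\varepsilon=m(e^{s_\varepsilon})$. The right side of (1) is sublinear and $K$-invariant in $x$. So (7) gives
$$\langle\lambda(m_\varepsilon)-\lambda(a),\theta\rangle\le\varepsilon N_\varepsilon|\theta|\qquad(\theta\in\mathfrak c).\tag{14}$$
Since $\lambda(m_\varepsilon)\in\Delta$, it follows that $\delta\le\varepsilon N_\varepsilon$. Proposition 7 gives $\limsup_{\varepsilon\to0}\varepsilon N_\varepsilon\le\delta$. Hence
$$\lim_{\varepsilon\to0}\varepsilon N_\varepsilon=\delta.\tag{15}$$
The supremum $\delta$ is attained: by Proposition 7 if $\delta>0$, and at $\xi=0$ otherwise.

Write $\theta=\theta_z+\theta_{ss}$ for the decomposition into central and semisimple parts. If $\theta\in\mathfrak c$, then $\pm\theta_z$ and $\theta_{ss}$ lie in $\mathfrak c$. Central elements of $\mathfrak c$ define parallel sections of $\mathfrak m_P$. Recall that two nonzero dominant vectors in a simple Lie algebra have positive inner product.

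**Proof of (B).** If $a$ lies in the $L^1$ closure of $\mathcal I$, then $\lambda(a)\in\Delta$, because $\Delta$ is closed. Conversely, assume $a$-semistability, so that $\delta=0$. We approximate $a$ smoothly by sections for which the pair is stable.

Define a smooth section $a^\circ$ with zero central part as follows. In each minimal $\hat K$-invariant semisimple ideal, its component is that of $a$ if this is not identically zero, and is any nonzero section otherwise. Then
$$\lambda(a+z+ta^\circ)=\lambda(a)+z+t\lambda(a^\circ)$$
for $t\ge0$ and central $z\in\mathfrak c$.

The group $\Gamma$ permutes the simple factors of each of these ideals transitively. So an element of $\mathfrak c$ with a nonzero component in such an ideal has a nonzero component in each of its simple factors. By compactness, there is $c_0>0$ with $\langle\lambda(a^\circ),\theta\rangle\ge c_0|\theta_{ss}|$ on $\mathfrak c$.

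Let $z_\varepsilon$ be the central part of $\lambda(m_\varepsilon)-\lambda(a)$, and put
$$a_\varepsilon=a+z_\varepsilon+c_0^{-1}(\varepsilon N_\varepsilon+\varepsilon)\,a^\circ .$$
By (14), $|z_\varepsilon|\le\varepsilon N_\varepsilon$. So $a_\varepsilon\to a$ in $C^\infty$ by (15). Applying (14) to $\theta_{ss}$ gives
$$\langle\lambda(a_\varepsilon)-\lambda(m_\varepsilon),\theta\rangle\ge\varepsilon|\theta_{ss}|.$$
Thus every test satisfies
$$w(\xi)\ge\ell_{m_\varepsilon}(\xi)\ge\ell_{a_\varepsilon}(\xi)+\varepsilon|\xi_{ss}|.$$
A test that is tight for $a_\varepsilon$ is therefore central and tight for $m_\varepsilon$. It is split by the necessity in (A), and so it lies in $\mathcal Z$. Hence the pair is $a_\varepsilon$-stable, and $a_\varepsilon\in\mathcal I$. ∎

**Lemma 9.** *Suppose $v\in\mathfrak c$ and $\lambda(a)+v\in\Delta$. For each $\varepsilon>0$ there is $m\in\mathcal I$ such that $m-a$ is everywhere within $\varepsilon$ of the convex hull of $\operatorname{Ad}(K)v$.*

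*Proof.* Let $\rho\in\mathfrak c$ be dual to half the sum of the positive roots. There is $c_1>0$ with $\langle\rho,\theta\rangle\ge c_1|\theta_{ss}|$ on $\mathfrak c$.

Fix a small $t>0$. Choose a Borel section $e$ with values in $\operatorname{Ad}(K)(v+t\rho)$ such that $e(x)$ and $a(x)$ lie in a common closed chamber for every $x$. Then $\sigma(a+e)=\sigma(a)+v+t\rho$. Mollification and a partition of unity give smooth sections $e_j\to e$ in $L^1$, with values in the convex hull of this orbit.

The vector $\lambda(a+e_j)-\lambda(a)-v$ has zero central part and tends to $t\rho$. For large $j$ it therefore pairs nonnegatively with $\mathfrak c$, and so $\lambda(a+e_j)\in\Delta$. Now apply (B) to $a+e_j$. ∎

**Proof of (C).** For $m\in\mathcal I$, the definition of $\Delta$ and the Lipschitz property of $\sigma$ give
$$\delta\le\operatorname{dist}(\lambda(a),\Delta)\le|\lambda(a)-\lambda(m)|\le\|a-m\|_{L^1}\le\|a-m\|_{L^p}.$$

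For the reverse inequality, let $v_\varepsilon$ be the point of the convex cone $\mathfrak c$ nearest to $d_\varepsilon=\lambda(m_\varepsilon)-\lambda(a)$. Then $v_\varepsilon-d_\varepsilon$ pairs nonnegatively with $\mathfrak c$, so $\lambda(a)+v_\varepsilon\in\Delta$. Also, by (14),
$$|v_\varepsilon|^2=\langle d_\varepsilon,v_\varepsilon\rangle\le\varepsilon N_\varepsilon|v_\varepsilon|.$$
Lemma 9 gives $\inf_g\|m(g)-a\|_{L^\infty}\le|v_\varepsilon|\le\varepsilon N_\varepsilon$. By (15), this tends to $\delta$. ∎

**Proof of (D).** Let $v\in\Delta$. Approximate a Borel section with values in $\operatorname{Ad}(K)v$ by smooth sections $a_j$ in $L^1$. Then $\lambda(a_j)\to v$, and (C) shows that $v$ lies in the closure of $\lambda(\mathcal I)$.

For invariant convex $f$ and $m\in\mathcal I$, Jensen's inequality gives $\int f(m)\ge f(\lambda(m))\ge\inf_\Delta f$. Lemma 9 with $a=0$ gives $\inf_g\sup_Xf(m(g))\le f(v)$ for every $v\in\Delta$. This proves the formula.

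Now let $Y$ be a unitary representation. The last term of $w(\xi)$ is zero if $\varphi$ lies almost everywhere in the sum of the nonpositive eigenspaces of $\xi$. Otherwise it is $+\infty$. Partition $\mathfrak c$ into finitely many cells according to the signs of the roots and of the weights of $Y$. Choose finitely many generators for the closure of each cell.

Suppose $w(\xi)<\infty$. Write $\theta(\xi)=\sum t_i\theta_i$ with $t_i\ge0$, using the generators for its cell. The stabiliser of $\theta(\xi)$ fixes each $\theta_i$. So, writing $\xi=-\operatorname{Ad}_k\theta(\xi)$ pointwise, we obtain well-defined $W^{1,2}$ sections $\xi_i=-\operatorname{Ad}_k\theta_i$ with $\xi=\sum t_i\xi_i$.

Write $\bar\partial_A\xi=[\gamma,\xi]$ with $\gamma$ valued in $\mathfrak u_\xi$. By equivariance, $\bar\partial_A\xi_i=[\gamma,\xi_i]$. The sign conditions show that each $\xi_i$ is a test with $w(\xi_i)=\deg\xi_i$. The derivative term in $\deg\xi_i$ is $-\int\langle[\xi_i,\gamma],\gamma\rangle$, and the same formula holds for $\xi$. Hence $w(\xi)=\sum t_iw(\xi_i)$.

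It follows that $\Delta$ is cut out of $\mathfrak c$ by the finitely many inequalities
$$\langle\lambda,\theta_i\rangle\ge-\inf\{w(\xi):\theta(\xi)=\theta_i\}.\qquad∎$$

## 8. Proofs of the corollaries

**Corollary 2.** Necessity follows from (A). For sufficiency, choose $\zeta$ as in Proposition 8 for the parameter $\sigma(\alpha)$. It is smooth, so it reduces $P$ to the connected centraliser $\hat K'$ of one of its values $\zeta_0$.

Let $\hat T$ be a maximal torus of $\hat K'$. Since $\hat K'/\hat T$ is simply connected and $X$ is a real surface, the bundle reduces smoothly to $\hat T$. Choose a conjugate of $\alpha$ in $\mathfrak m\cap i\operatorname{Lie}\hat T$ that lies in a common closed chamber with $-\zeta_0$. It defines a smooth section $a$ with values in the orbit of $\alpha$ and aligned with $\zeta$. Proposition 8 gives $a\in\mathcal I$. ∎

**Corollary 3.** Take $K=\hat K=U(r)$ and let $Y$ be a point. Put $p_k=\int(a_1+\dots+a_k)$. By (2),
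$$w(\xi)-\ell_a(\xi)=\sum_{i<l}(c_{i+1}-c_i)\,(p_{\operatorname{rk}S_i}-\deg S_i).$$
Every subsheaf of rank $k$ has degree at most $\tau_1+\dots+\tau_k$, with equality for the terms of the Harder–Narasimhan filtration [Br]. Since $k\mapsto p_k$ is concave, $a$-semistability is equivalent to the stated inequalities. If they are strict, every tight test is a constant scalar, so the bundle is $a$-stable. Apply (B) and (A). Finally, the metric $|g\,\cdot|^2$ on $V$ has mean curvature $g^{-1}(i\Lambda F_{gA})g$. ∎

## References

* [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. A 308 (1983).
* [Ba] D. Banfield, *Stable pairs and principal bundles*, Q. J. Math. 51 (2000).
* [BGM] S. Bradlow, O. García-Prada, I. Mundet i Riera, *Relative Hitchin–Kobayashi correspondences for principal pairs*, Q. J. Math. 54 (2003).
* [Br] L. Bruasse, *Harder–Narasimhan filtration on non Kähler manifolds*, Int. J. Math. 12 (2001).
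* [CLZZ] Z. Chen, C. Li, C. Zhang, X. Zhang, *Long-time behavior of the Hermitian-Yang-Mills flow on non-Kähler manifolds*, arXiv:2601.05614.
* [FWYY] J. Fan, M. Wang, X. Yang, S.-T. Yau, *Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors II*, arXiv:2604.02679.
* [Ga] P. Gauduchon, *La 1-forme de torsion d'une variété hermitienne compacte*, Math. Ann. 267 (1984).
* [GGM] O. García-Prada, P. Gothen, I. Mundet i Riera, *The Hitchin–Kobayashi correspondence, Higgs pairs and surface group representations*, arXiv:0909.4487.
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.
* [Hi] H. Hirai, *Convex analysis on Hadamard spaces and scaling problems*, arXiv:2203.03193.
* [Ja] A. Jacob, *Existence of approximate Hermitian-Einstein structures on semi-stable bundles*, Asian J. Math. 18 (2014).
* [KW] J. Kazdan, F. Warner, *Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures*, Ann. of Math. 101 (1975).
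* [LT] M. Lübke, A. Teleman, *The universal Kobayashi–Hitchin correspondence on Hermitian manifolds*, Mem. AMS 183 (2006); arXiv:math/0402341.
* [LZZ] C. Li, C. Zhang, X. Zhang, *Mean curvature positivity and rational connectedness*, arXiv:2112.00488.
* [Mu] I. Mundet i Riera, *A Hitchin–Kobayashi correspondence for Kähler fibrations*, J. Reine Angew. Math. 528 (2000).
* [NZ] Y. Nie, X. Zhang, *Semistable Higgs bundles over compact Gauduchon manifolds*, J. Geom. Anal. 28 (2018).
* [Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).
* [Tr] S. Trautwein, *Convergence of the Yang–Mills–Higgs flow on gauged holomorphic maps and applications*, arXiv:1610.02245.
* [UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian-Yang-Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).
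* [WYY1] M. Wang, X. Yang, S.-T. Yau, *Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I*, arXiv:2603.10611.
* [WYY2] M. Wang, X. Yang, S.-T. Yau, *Existence of twisted Hermitian-Einstein metrics on unstable vector bundles*, arXiv:2606.15102.
* [ZZ] C. Zhang, X. Zhang, *Mean curvature nonpositivity and rational connectedness*, arXiv:2610.29268.
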